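\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{xcolor}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sh}{\mathrm{sh}}
\newcommand{\CC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sS}{\mathsf S}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title{Plactic Centralizers of Arbitrary Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sagan and Wilson introduced the problems of describing and counting the words that commute with a given word $u$ in the plactic monoid. Descriptions were known only when $u$ is a power of a letter, a decreasing permutation, or a word in the letters $1$ and $2$. We prove the following results for every word $u$.
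\begin{itemize}
\item First, for each shape whose row lengths are sufficiently far apart, we find all tableaux of that shape that commute with $u$. Their generating function is a product of Schur polynomials.
\item Second, we show that the number of words of length $n$ over $m$ letters that commute with $u$ is asymptotic to an explicit constant times $m^nn^{-\kappa/2}$, where $\kappa$ is the number of pairs of letters with different multiplicities in $u$.
\item Third, we find the limit law of the RSK shape of a random word that commutes with $u$. The extreme cases are the spectra of traceless GUE and GOE matrices.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}
Sagan and Wilson \cite{SW} began the study of centralizers in the plactic monoid, motivated by a question about commuting crystal structures. They had two goals: to characterize the words that commute with a given word $u$, and to count them. They and Sagan and Zhao \cite{SZ} found characterizations for a few special families of words. For general $u$, Defant \cite{Defant} recently gave proofs of two of their conjectures, one a necessary condition for commuting with $u$ and the other a symmetry under evacuation.

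This article addresses both goals for arbitrary $u$. The answers resemble those for matrices. The centralizer in $\mathrm{GL}_m$ of a diagonal matrix is a Levi subgroup, with one factor for each eigenvalue. In the plactic monoid, the multiplicities of the letters of $u$ play the part of the eigenvalues. For almost every shape, the tableaux of that shape that commute with $u$ are enumerated by a single irreducible character of the corresponding Levi subgroup. For the remaining shapes, which have two rows of nearly equal length, we prove only an upper bound. This bound is enough to count the entire centralizer asymptotically.

\subsection{Notation and Terminology}
Let $[m]=\{1,\ldots,m\}$, and let $[m]^*$ be the set of words with letters in $[m]$. A \dfn{tableau} is a semistandard Young tableau with entries in $[m]$, drawn with its first row on top. Partitions are padded with zeros so that they have $m$ parts. The \dfn{content} of a word or tableau is the vector that lists the multiplicities of $1,\ldots,m$. We write $\sh(T)$ for the shape of a tableau $T$, and we write $x^T$ for the monomial in $x_1,\ldots,x_m$ whose exponent vector is the content of $T$. The Schur polynomial indexed by $\lambda$ is $s_\lambda$. The weakly decreasing rearrangement of a vector $\alpha$ is $\alpha^+$.

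Throughout, $u$ is a nonempty word in $[m]^*$. We denote its length by $\ell$, its number of distinct letters by $d$, and its content by $\alpha=(\alpha_1,\ldots,\alpha_m)$.

\subsection{Outline}
\begin{itemize}[leftmargin=*]
\item Section~\ref{sec:shape} concerns tableaux of a fixed shape. When the row lengths are separated, we characterize the tableaux that commute with $u$ by explicit linear conditions on their Gelfand--Tsetlin patterns (Theorem~\ref{thm:description}). We deduce a product formula for their generating function (Theorem~\ref{thm:main}).
\item Section~\ref{sec:words} concerns words. We find the asymptotic number of long words that commute with $u$, together with the limit law of their shapes (Theorem~\ref{thm:asymptotic}). We also treat words with biased letters (Theorem~\ref{thm:biased}), and we extend a polynomiality theorem of Sagan and Wilson to every $u$ (Theorem~\ref{thm:polynomial}).
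\end{itemize}

\section{Commuting Tableaux of a Fixed Shape}\label{sec:shape}
Let $P(w)$ denote the Robinson--Schensted--Knuth (RSK) insertion tableau of a word $w$, and write $v\equiv w$ if $P(v)=P(w)$. This relation, known as \dfn{Knuth equivalence}, is compatible with concatenation. Its classes form the \dfn{plactic monoid} of Lascoux and Sch\"utzenberger \cite{LS}. The \dfn{plactic centralizer} of $u$ is the set $C(u)$ of words $w$ such that $uw\equiv wu$.

For $T=P(w)$, let $uT=P(uw)$ and $Tu=P(wu)$. We rely on the following standard facts \cite{Fulton}. One computes $Tu$ by row-inserting the letters of $u$ from first to last, and one computes $uT$ by column-inserting them from last to first. In column insertion, a letter bumps the smallest entry of the column that is greater than or equal to it, and a bumped entry never lands in a lower row. Finally, applying $P$ commutes with deleting all letters greater than a fixed number $k$.

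Sagan and Wilson \cite{SW} characterized $C(u)$ when $u$ is a power of a letter, a decreasing permutation, or one of the words $12$ and $212$. Sagan and Zhao \cite{SZ} did so for all $u\in[2]^*$. To state our result, define
\[
\CC_\lambda(u)=\{T:\sh(T)=\lambda,\ uT=Tu\}\quad\text{and}\quad F_{u,\lambda}(x_1,\ldots,x_m)=\sum_{T\in\CC_\lambda(u)}x^T.
\]
We say $\lambda$ is \dfn{$u$-separated} if
\[
\lambda_i-\lambda_{i+1}\geq 2d^2\ell\quad\text{for all }1\leq i\leq\min(d,m-1).
\]
For each number $a$ that occurs as an entry of $\alpha$, let
\[
I_a=\{i\in[m]:\alpha_i^+=a\}\quad\text{and}\quad X_a=\{x_j:\alpha_j=a\}.
\]
We call the intervals $I_a$ the \dfn{blocks} of $u$.

\begin{theorem}\label{thm:main}
For every nonempty $u\in[m]^*$, there is a vector $\beta\in\mathbb Z^m$ such that $\sh(P(u^K))=K\alpha^++\beta$ for all sufficiently large $K$. If $\lambda$ is $u$-separated, then the restriction of $\lambda-\beta$ to each block is a partition, and
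\[
F_{u,\lambda}=\prod_a s_{(\lambda-\beta)|_{I_a}}(X_a).
\]
\end{theorem}

Thus, $F_{u,\lambda}$ is an irreducible character of the centralizer of $\mathrm{diag}(\alpha_1,\ldots,\alpha_m)$ in $\mathrm{GL}_m(\mathbb C)$. We give a formula for $\beta$ in \eqref{eq:beta}. Some hypothesis on $\lambda$ is necessary. For instance, if $m=2$ and $u=12$, then $\beta=(1,-1)$, yet the unique tableau of shape $(k,k)$ commutes with $u$.

When every block is a singleton, the product is a monomial.

\begin{corollary}\label{cor:unique}
If $\alpha_1,\ldots,\alpha_m$ are distinct, then exactly one tableau of each $u$-separated shape commutes with $u$.
\end{corollary}

\subsection{Reflections}
Let $S$ and $A$ be disjoint finite sets of integers. Read the elements of $S\cup A$ in increasing order, view those in $A$ as left parentheses and those in $S$ as right parentheses, and match them in the usual way. Let $\varepsilon(S,A)$ be the number of unmatched elements of $A$. The number of unmatched elements of $S$ is then $\varepsilon(S,A)+|S|-|A|$.

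Given a word $w$, take $S$ and $A$ to be the sets of positions of $i$ and $i+1$, respectively, and let $\varepsilon_i(w)=\varepsilon(S,A)$. Equivalently, $\varepsilon_i(w)$ is the maximum, over all (possibly empty) suffixes of $w$, of the number of $(i+1)$'s minus the number of $i$'s. The unmatched letters form a subword $i^a(i+1)^b$. The \dfn{Lascoux--Sch\"utzenberger reflection} $\sigma_i$ replaces this subword by $i^b(i+1)^a$. It is an involution that exchanges the multiplicities of $i$ and $i+1$, respects Knuth equivalence, and preserves the shape of the insertion tableau. Moreover, $\varepsilon_i$ is constant on Knuth classes. See \cite{LS,LLT} for these facts.

\begin{lemma}\label{lem:reflection}
If $uw\equiv wu$, then $\sigma_i(uw)=\sigma_i(u)\sigma_i(w)$. Consequently,
\[
C(\sigma_i(u))=\sigma_i(C(u))\quad\text{and}\quad\sigma_i(u^K)=\sigma_i(u)^K\text{ for all }K\geq 1.
\]
\end{lemma}

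\begin{proof}
Let $j=i+1$. Letters other than $i$ and $j$ are unchanged on both sides of the first identity, and so are pairs that are matched within $u$ or within $w$. After we ignore these letters, $u$ and $w$ become $i^aj^b$ and $i^cj^e$. We have
\[
\varepsilon_i(uw)=b+e-\min(b,c)\quad\text{and}\quad\varepsilon_i(wu)=b+e-\min(a,e),
\]
so $\min(b,c)=\min(a,e)$. (This is the condition that Sagan and Zhao \cite{SZ} analyzed for words in $[2]^*$.) Call this common value $t$. In each of the words $i^aj^b\cdot i^cj^e$ and $i^bj^a\cdot i^ej^c$, the matched letters are the $t$ letters just before the dot and the $t$ letters just after it. The unmatched letters of each word are weakly increasing, and the multiplicities of $i$ and $j$ in the two words are exchanged. Hence, $\sigma_i$ sends the first word to the second.

It follows that $\sigma_i(u)\sigma_i(w)=\sigma_i(uw)\equiv\sigma_i(wu)=\sigma_i(w)\sigma_i(u)$. Therefore, $\sigma_i(C(u))\subseteq C(\sigma_i(u))$, and equality holds because $\sigma_i$ is an involution. The last identity follows by induction upon taking $w=u^{K-1}$.
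\end{proof}

By Lemma~\ref{lem:reflection}, replacing $u$ with $\sigma_i(u)$ exchanges $x_i$ and $x_{i+1}$ in $F_{u,\lambda}$ and does not change $\sh(P(u^K))$. We may therefore assume for the rest of this section that $u$ is \dfn{dominant}, meaning that $\alpha_1\geq\cdots\geq\alpha_m$. The letters of $u$ are then $1,\ldots,d$.

\subsection{Gelfand--Tsetlin Coordinates}
For $1\leq i\leq k\leq m$, let $\lambda_i^k=\lambda_i^k(T)$ be the number of entries in row $i$ of $T$ that are at most $k$. For $1\leq i<j\leq m$, define the \dfn{row gap} and the \dfn{column gap}
\[
r_{ij}=\lambda_i^j-\lambda_i^{j-1}\quad\text{and}\quad g_{ij}=\lambda_i^{j-1}-\lambda_{i+1}^j.
\]
Tableaux of shape $\lambda$ correspond bijectively to \dfn{Gelfand--Tsetlin patterns} with top row $\lambda$. These are the integer arrays $(\lambda_i^k)$ with $\lambda_i^m=\lambda_i$ whose gaps are all nonnegative. The row gap $r_{ij}$ is the number of $j$'s in row $i$. Hence, $T$ is determined by the array $r(T)=(r_{ij})_{i<j}$ together with either its shape or its content.

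For $i<k$, let $\xi_{ik}(T)$ be the number of entries in the first $i$ rows of $T$ that belong to $\{i+1,\ldots,k\}$. Then
\begin{equation}\label{eq:xi}
\xi_{ik}=\sum_{a\leq i<j\leq k}r_{aj}=\lambda_1^k+\cdots+\lambda_i^k-\#\{\text{entries of }T\text{ that are at most }i\}.
\end{equation}
The arrays $r(T)$ and $\xi(T)=(\xi_{ik})_{i<k}$ determine each other.

We now attach an array $b=(b_{ij})_{i<j}$ to the dominant word $u=u_1\cdots u_\ell$. The construction uses subsets $\sA_{ij}$ and $\sS_{ij}$ of $[\ell]$ for $i\leq j$. Let $\sA_{1j}=\{t:u_t=j\}$, and always let $\sS_{ii}=\sA_{ii}$. For the pairs $i<j$ in lexicographic order, do the following.
\begin{itemize}
\item Let $b_{ij}=\varepsilon(\sS_{i,j-1},\sA_{ij})$.
\item Let $\sA_{i+1,j}$ consist of the matched elements of $\sS_{i,j-1}$ and its $b_{ij}$ smallest unmatched elements.
\item Let $\sS_{ij}=(\sS_{i,j-1}\cup\sA_{ij})\setminus\sA_{i+1,j}$.
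\end{itemize}
By induction, the sets $\sA_{ii},\ldots,\sA_{im}$ are disjoint, $\sS_{ij}\subseteq\sA_{ii}\cup\cdots\cup\sA_{ij}$, $|\sA_{ij}|=\alpha_j$, and $|\sS_{ij}|=\alpha_i$. In particular, $\sS_{i,j-1}$ has $b_{ij}+\alpha_i-\alpha_j\geq b_{ij}$ unmatched elements, so each step makes sense. Note that $b_{ij}\leq\alpha_j$, so $\sum_{j>i}b_{ij}\leq\ell$.

We will derive Theorem~\ref{thm:main} from the following characterization.

\begin{theorem}\label{thm:description}
Let $u$ be dominant, and let $T$ be a tableau of $u$-separated shape. Then $uT=Tu$ if and only if the following conditions hold for all $i<j$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha_i>\alpha_j$, then $r_{ij}(T)=b_{ij}$.
\item If $\alpha_i=\alpha_j$, then $r_{ij}(T)\geq b_{ij}$ and $g_{ij}(T)\geq\varepsilon_i(u)$.
\end{enumerate}
\end{theorem}

The proof has two parts. We first determine when multiplication by $u$, on either side, leaves $r(T)$ unchanged. We then show that for separated shapes, this is the only way in which $u$ and $T$ can commute.

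\subsection{Insertions That Preserve the Row Gaps}

\begin{lemma}\label{lem:left}
Let $T$ be a tableau, and let $v\in[m]^*$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\xi_{ik}(vT)\geq\xi_{ik}(T)$ for all $i<k$.
\item We have $r(vT)=r(T)$ if and only if $g_{ij}(T)\geq\varepsilon_i(v)$ for all $i<j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may delete all letters greater than $k$ and assume that $v$ is a single letter $a$. If $a>i$, then the claim is clear from \eqref{eq:xi}. Suppose $a\leq i$. Column insertion places $a$ in one of the first $a$ rows, and bumped entries never move down. Thus, the new box lies in the first $i$ rows, and $\xi_{ik}$ is unchanged.

For (b), first consider a single letter $a$. We have $r(aT)=r(T)$ if and only if $aT$ is obtained from $T$ by adding an $a$ to row $a$. This operation decreases each $g_{a-1,j}$ by $1$, increases each $g_{aj}$ by $1$, and fixes the other column gaps. It is therefore necessary that $g_{a-1,j}(T)\geq 1$ for all $j\geq a$; we regard this condition as vacuous if $a=1$.

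The condition is also sufficient. This is clear if $a=1$, so let $a\geq 2$. Since $\lambda_{a-1}^{a-1}\geq 1$, the first column begins with $1,\ldots,a-1$, and $a$ is placed in row $a$. Suppose an entry $z$ is bumped from row $a$ of column $s$. Then $\lambda_{a-1}^{z-1}\geq\lambda_a^z+1\geq s+1$, so column $s+1$ has an entry less than $z$ in row $a-1$. Its entry in row $a$, if there is one, is at least $z$. Hence, $z$ lands in row $a$, and the entire insertion takes place in that row.

Now let $v$ be arbitrary. By (a), the insertion of $v$ preserves $r$ if and only if the insertion of each of its letters does. By the preceding paragraphs, this happens if and only if for all $i<j$ and every suffix of $v$, the number of $(i+1)$'s minus the number of $i$'s in the suffix is at most $g_{ij}(T)$.
\end{proof}

The next proof views insertion as a network of queues, a viewpoint developed by O'Connell \cite{OConnell}. In that language, we are finding the states to which the network returns after it processes $u$.

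\begin{lemma}\label{lem:right}
Let $T$ be a tableau. We have $r(Tu)=r(T)$ if and only if $r_{ij}(T)\geq b_{ij}$ for all $i<j$, with equality whenever $\alpha_i>\alpha_j$.
\end{lemma}

\begin{proof}
Row-insert $u_t$ at time $t$. For $i\leq j$, let $A_{ij}$ be the set of times at which a $j$ enters row $i$, and let $S_{ij}$ be the set of times at which $\lambda_i^j$ increases. Then $A_{1j}=\sA_{1j}$ and $S_{ii}=A_{ii}$.

Let $i<j$. The sets $S_{i,j-1}$ and $A_{ij}$ are disjoint. A $j$ is bumped from row $i$ at time $t$ exactly when $t\in S_{i,j-1}$ and row $i$ contains a $j$ just before time $t$. The number $r_{ij}$ increases at the times in $A_{ij}$ and decreases at the times in $A_{i+1,j}$. Since $\lambda_i^j=\lambda_i^{j-1}+r_{ij}$, we get
\[
S_{ij}=(S_{i,j-1}\cup A_{ij})\setminus A_{i+1,j}.
\]
Let $\varepsilon=\varepsilon(S_{i,j-1},A_{ij})$, let $\varphi$ be the number of unmatched elements of $S_{i,j-1}$, and let $y=r_{ij}(T)$. Think of the $y$ copies of $j$ that start in row $i$ as extra left parentheses preceding time $1$. We see that $A_{i+1,j}$ consists of the matched elements of $S_{i,j-1}$ and its $\min(y,\varphi)$ smallest unmatched elements. Therefore,
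\[
r_{ij}(Tu)=y+\varepsilon-\min(y,\varphi).
\]

Now go through the pairs $i<j$ in lexicographic order. Suppose that $S_{i,j-1}=\sS_{i,j-1}$ and $A_{ij}=\sA_{ij}$, as is the case for the first pair. Then $r_{ij}(Tu)=r_{ij}(T)$ if and only if
\[
\min(r_{ij}(T),\,b_{ij}+\alpha_i-\alpha_j)=b_{ij},
\]
which is the stated condition on $r_{ij}(T)$. When it holds, we also have $A_{i+1,j}=\sA_{i+1,j}$ and $S_{ij}=\sS_{ij}$. The lemma follows by induction.
\end{proof}

\subsection{Separated Shapes}
Greene's theorem \cite{Greene} states that the total length of the first $p$ rows of $P(w)$ is the maximum size of a union of $p$ disjoint weakly increasing subwords of $w$. The idea of applying it to $wu^K$ for large $K$ comes from the proof of \cite[Theorem~4.3]{Defant}. That theorem concerns letters larger than all letters of $u$; we need to control the letters of $u$ as well. The next lemma holds for every shape.

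\begin{lemma}\label{lem:bounded}
If $uT=Tu$ and $\alpha_p>\alpha_{p+1}$, then $\xi_{pm}(T)\leq d^2\ell$.
\end{lemma}

\begin{proof}
Write $T=P(w)$, let $M=\alpha_1+\cdots+\alpha_p$, and fix $K>|w|+d^2\ell$. By Lemma~\ref{lem:left}(a),
\[
\xi_{pm}(T)\leq\xi_{pm}(u^KT)=\xi_{pm}(P(wu^K)).
\]
Choose $p$ disjoint weakly increasing subwords of $wu^K$ whose union $U$ is as large as possible. The letters $1,\ldots,p$ show that $|U|\geq KM$. Say a copy of $u$ is \emph{mixed} if one of the chosen subwords takes two different letters from it. There are at most $p(d-1)\leq d^2$ mixed copies.

An unmixed copy contributes at most $p$ distinct letters to $U$, so it contributes at most $M$ positions. If every unmixed copy contributed fewer than $M$ positions, we would have
\[
|U|\leq|w|+K(M-1)+d^2\ell<KM.
\]
Hence, some unmixed copy contributes exactly $M$ positions. Because $\alpha_p>\alpha_{p+1}$, the letters that it contributes are $1,\ldots,p$, one to each of the chosen subwords. These subwords are weakly increasing, so they take no letter greater than $p$ from $w$. It follows that $|U|$ exceeds the number of letters of $wu^K$ that are at most $p$ by no more than $d^2\ell$. Greene's theorem and \eqref{eq:xi} complete the proof.
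\end{proof}

The following lemma is the key step. A large gap in the shape cuts the Gelfand--Tsetlin pattern into two parts. At each level, the cut crosses either a large row gap, which makes row insertion predictable, or a large column gap, which makes column insertion predictable. When $uT=Tu$, we are free to use a different insertion at each level.

\begin{lemma}\label{lem:cut}
Suppose $uT=Tu$. If $i<k$ and $\lambda_i^k(T)-\lambda_{i+1}^k(T)\geq k^2\ell$, then $\xi_{ik}(Tu)=\xi_{ik}(T)$.
\end{lemma}

\begin{proof}
There are at most $k^2$ numbers $\lambda_a^j(T)$ with $a\leq j\leq k$. By the pigeonhole principle, we can label each of them \emph{high} or \emph{low} so that $\lambda_i^k(T)$ is high, $\lambda_{i+1}^k(T)$ is low, and every high number exceeds every low number by more than $\ell$. Let $h_j$ be the number of indices $a$ such that $\lambda_a^j(T)$ is high, and let $h_0=0$. Then $h_k=i$. Because the gaps of $T$ are nonnegative, we have $h_j-h_{j-1}\in\{0,1\}$.

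Keeping the numbers $h_j$ fixed, regard
\[
H_j=\lambda_1^j+\cdots+\lambda_{h_j}^j
\]
as a function on tableaux. We claim that when we pass from $T$ to $uT=Tu$, the difference $H_j-H_{j-1}$ increases by $(h_j-h_{j-1})\alpha_j$. Write $h=h_j$.

First, suppose $h_{j-1}=h-1$. If $h=j$, then $H_j-H_{j-1}$ is the total number of $j$'s, and the claim is clear. If $h<j$, then $H_j-H_{j-1}$ equals $\lambda_h^{j-1}$ plus the number of $j$'s in the first $h$ rows. Here we use row insertion. We have $r_{hj}(T)>\ell$, so row $h$ contains a $j$ throughout the computation of $Tu$. Thus, a $j$ leaves row $h$ exactly when $\lambda_h^{j-1}$ increases. These two effects cancel, so $H_j-H_{j-1}$ increases by $\alpha_j$.

Next, suppose $h_{j-1}=h$. Then $H_j-H_{j-1}$ is the number of $j$'s in the first $h$ rows, and we may assume $h\geq 1$. Here we use column insertion. We have $g_{hj}(T)>\ell$, and each letter decreases $g_{hj}$ by at most $1$. Thus, $g_{hj}\geq 1$ throughout the computation of $uT$. This means that each of the first $\lambda_{h+1}^j+1$ columns has at least $h$ entries less than $j$. A $j$ that is newly inserted, or that is bumped from below row $h$, enters one of these columns, so it lands below row $h$. A $j$ that is bumped from the first $h$ rows stays in those rows. Hence, $H_j-H_{j-1}$ does not change, and the claim is proven.

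Summing over $j\leq k$, we find that $H_k=\lambda_1^k+\cdots+\lambda_i^k$ increases by a sum of $i$ entries of $\alpha$ with distinct indices. Since $u$ is dominant, this sum is at most $\alpha_1+\cdots+\alpha_i$. According to \eqref{eq:xi}, we have $\xi_{ik}(Tu)\leq\xi_{ik}(T)$. The reverse inequality is Lemma~\ref{lem:left}(a).
\end{proof}

\begin{lemma}\label{lem:rigid}
If $uT=Tu$ and $\lambda=\sh(T)$ is $u$-separated, then $r(Tu)=r(T)$.
\end{lemma}

\begin{proof}
For $i<k$, let $D_{ik}=\xi_{ik}(Tu)-\xi_{ik}(T)$. Lemma~\ref{lem:left}(a) gives $D_{ik}\geq 0$, so we must show that $D_{ik}\leq 0$. Let $q$ be the largest element of the block containing $i$.

Suppose $q\leq k\leq d$. Row $i$ of $T$ has at most $d^2\ell$ entries greater than $k$. This is trivial if $q=m$, and it follows from Lemma~\ref{lem:bounded} with $p=q$ otherwise. Therefore,
\[
\lambda_i^k-\lambda_{i+1}^k\geq\lambda_i-d^2\ell-\lambda_{i+1}\geq d^2\ell\geq k^2\ell,
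\]
and $D_{ik}=0$ by Lemma~\ref{lem:cut}.

Now suppose $k\leq d$ and $k<q$. Then $\alpha_q=\alpha_i>0$, so $q\leq d$. Let $E_{ik}$ be the number of entries that are at most $k$ and are bumped from row $i$ during the computation of $Tu$. We have
\[
D_{ik}=\alpha_{i+1}+\cdots+\alpha_k-E_{ik}.
\]
An entry that is at most $k+1$ can only be bumped from row $i+1$ by an entry that is at most $k$, so $E_{i+1,k+1}\leq E_{ik}$. Since $\alpha_{i+1}=\alpha_{k+1}$, it follows that $D_{ik}\leq D_{i+1,k+1}$. Iterating gives $D_{ik}\leq D_{i+q-k,\,q}$, which is $0$ by the previous case.

Finally, suppose $k>d$. The word $u$ has no letters greater than $d$, so row insertion cannot increase the number of such entries in the first $i$ rows. Thus, $D_{ik}\leq 0$ if $i\geq d$, and $D_{ik}\leq D_{id}=0$ if $i<d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:description}]
If $uT=Tu$, then $r(uT)=r(Tu)=r(T)$ by Lemma~\ref{lem:rigid}. Conditions (i) and (ii) follow from Lemmas~\ref{lem:left} and~\ref{lem:right}.

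Conversely, assume (i) and (ii), and let $\lambda=\sh(T)$. If $\alpha_i>\alpha_j$, then $i\leq\min(d,m-1)$, and (i) implies that
\begin{equation}\label{eq:automatic}
g_{ij}\geq\Big(\lambda_i-\sum_{k\geq j}b_{ik}\Big)-\lambda_{i+1}\geq\ell\geq\varepsilon_i(u).
\end{equation}
Lemmas~\ref{lem:left} and~\ref{lem:right} now give $r(uT)=r(T)=r(Tu)$. The tableaux $uT$ and $Tu$ also have the same content, so they are equal.
\end{proof}

\subsection{The Product Formula}
Define $\beta\in\mathbb Z^m$ by
\begin{equation}\label{eq:beta}
\beta_k=\sum_{j>k}b_{kj}-\sum_{i<k}b_{ik}.
\end{equation}
If $r(T)=b$, then the shape of $T$ minus the content of $T$ is $\beta$. We need two more properties of $b$.

\begin{lemma}\label{lem:b}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all sufficiently large $K$, we have $r(P(u^K))=b$.
\item If $i<j$ and $\alpha_i=\alpha_{j+1}$, then $b_{i+1,j+1}=b_{ij}$.
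\end{enumerate}
\end{lemma}

When $u$ is a permutation, the fact that $r(P(u^K))$ is eventually constant was proven by Sagan and Zhao \cite{SZ}.

\begin{proof}
There is a tableau $T_0$ with $r(T_0)=b$; one can take any shape whose row lengths are sufficiently far apart. Lemma~\ref{lem:right} shows that $r(T_0u^K)=b$ for all $K$. By Lemma~\ref{lem:left}(a), the arrays $\xi(P(u^K))$ weakly increase with $K$ and are bounded above by $\xi(T_0u^K)=\xi(T_0)$. Hence, $r(P(u^K))$ is eventually constant. By Lemma~\ref{lem:right}, its final value is entrywise at least $b$. Since $\xi(P(u^K))\leq\xi(T_0)$, it follows from \eqref{eq:xi} that this final value is $b$. This proves (a).

If $i<j$ lie in the same block, then $\sS_{i,j-1}$ has exactly $b_{ij}$ unmatched elements. In this case, $\sA_{i+1,j}=\sS_{i,j-1}$ and $\sS_{ij}=\sA_{ij}$. The latter identity also holds when $i=j$. Under the hypothesis of (b), we obtain
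\[
\sS_{i+1,j}=\sA_{i+1,j}=\sS_{i,j-1}\quad\text{and}\quad\sA_{i+1,j+1}=\sS_{ij}=\sA_{ij},
\]
so $b_{i+1,j+1}=b_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have reduced to the case in which $u$ is dominant. The first assertion follows from Lemma~\ref{lem:b}(a).

Let $\lambda$ be $u$-separated. By Theorem~\ref{thm:description}, we can identify $\CC_\lambda(u)$ with the set of integer arrays with top row $\lambda$ that satisfy (i) and (ii). Indeed, \eqref{eq:automatic} shows that every such array is a Gelfand--Tsetlin pattern.

Fix a block $I=\{p+1,\ldots,q\}$. For $i\in I$, condition (i) prescribes the entries $\lambda_i^k$ with $k\geq q$. The inequalities in (ii) for this block involve only the triangle of entries $\lambda_i^k$ with $p<i\leq k\leq q$. Thus, the triangles for different blocks can be chosen independently. Translate the triangle for $I$ by setting
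\[
\mu_i^k=\lambda_i^k-\sum_{j=i+1}^k b_{ij}-\sum_{t=i}^{q-1}\varepsilon_t(u).
\]
Using Lemma~\ref{lem:b}(b) for the second identity, we compute that
\[
\mu_i^k-\mu_i^{k-1}=r_{ik}-b_{ik}\quad\text{and}\quad\mu_i^{k-1}-\mu_{i+1}^k=g_{ik}-\varepsilon_i(u)
\]
for $p<i<k\leq q$. Hence, (ii) says precisely that $(\mu_i^k)$ is a Gelfand--Tsetlin pattern. Its top row is given by
\[
\nu_i=\lambda_i-\sum_{j>i}b_{ij}-\sum_{t=i}^{q-1}\varepsilon_t(u)\qquad(i\in I).
\]
This is a partition. If $\alpha_q>0$, this follows from the separation of $\lambda$ and the bounds $\sum_{j>i}b_{ij}\leq\ell$ and $\varepsilon_i(u)\leq\ell$. If $\alpha_q=0$, then $\nu_i=\lambda_i$ for all $i\in I$.

The multiplicity of $k$ in a tableau is the sum of level $k$ of its pattern minus the sum of level $k-1$. Our translation changes this quantity by a constant. Therefore, there is a vector $\gamma\in\mathbb Z^m$ such that
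\[
F_{u,\lambda}=x^\gamma\prod_a s_{\nu|_{I_a}}(X_a).
\]
If $\alpha_i=\alpha_{i+1}$, then $\sigma_i(u)=u$, so $F_{u,\lambda}$ is symmetric in $x_i$ and $x_{i+1}$ by Lemma~\ref{lem:reflection}. It follows that $\gamma$ is constant on each block.

The choice $\mu_i^k=\nu_i$ for all $i$ and $k$ yields a tableau $T$ with content $\nu+\gamma$. This tableau satisfies $r(T)=b$, so $\nu+\gamma=\lambda-\beta$. In particular, $\lambda-\beta$ is nonnegative and is weakly decreasing on each block. Absorbing $x^\gamma$ into the Schur polynomials gives the desired formula.
\end{proof}

\begin{example}
Let $m=3$ and $u=2113$, so the blocks are $\{1\}$ and $\{2,3\}$. We begin with $\sS_{11}=\{2,3\}$, $\sA_{12}=\{1\}$, and $\sA_{13}=\{4\}$. The first step gives $b_{12}=0$, $\sA_{22}=\{2\}$, and $\sS_{12}=\{1,3\}$. The second gives $b_{13}=1$ and $\sA_{23}=\{1\}$, and the third gives $b_{23}=0$. Thus, $\beta=(1,0,-1)$. We also have $\varepsilon_2(u)=1$. A tableau of $u$-separated shape $\lambda$ commutes with $u$ if and only if its first row is $11\cdots13$ and its second row contains more than $\lambda_3$ copies of $2$. Accordingly,
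\[
F_{u,\lambda}=x_1^{\lambda_1-1}s_{(\lambda_2,\lambda_3+1)}(x_2,x_3).
\]
\end{example}

\begin{example}
If $u=12\cdots m$, then $b_{ij}=\varepsilon_i(u)=1$ for all $i<j$. A tableau of $u$-separated shape commutes with $u$ if and only if all of the interlacing inequalities in its Gelfand--Tsetlin pattern are strict. We have $F_{u,\lambda}=s_{\lambda-\beta}(x_1,\ldots,x_m)$, where $\beta=(m-1,m-3,\ldots,1-m)$.
\end{example}

\section{Counting Commuting Words}\label{sec:words}
In this section, $u$ need not be dominant. Following Sagan and Wilson \cite{SW}, let $c_{n,m}(u)$ be the number of words of length $n$ in $C(u)\cap[m]^*$. They proved that $c_{n,2}(1)=\binom{n}{\lfloor n/2\rfloor}$, and they showed for several choices of $u$ that $c_{n,m}(u)$ is a polynomial in $m$. Sagan and Zhao \cite{SZ} studied the coefficients of this polynomial when $u=1$. By the RSK correspondence,
\[
c_{n,m}(u)=\sum_{\lambda\vdash n}f^\lambda\,|\CC_\lambda(u)|,
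\]
where $f^\lambda$ is the number of standard Young tableaux of shape $\lambda$.

\subsection{Long Words}
Let $\kappa$ be the number of pairs $i<j$ in $[m]$ such that $\alpha_i\neq\alpha_j$. Let $Z$ be a standard Gaussian vector in the hyperplane $\{z\in\mathbb R^m:z_1+\cdots+z_m=0\}$. Write $\Delta(z)=\prod_{i<j}(z_i-z_j)$, and define
\[
W_\alpha(z)=\Delta(z)\prod_{\substack{i<j\\ \alpha_i^+=\alpha_j^+}}\frac{z_i-z_j}{j-i}\quad\text{if }z_1>\cdots>z_m.
\]
Set $W_\alpha(z)=0$ for all other $z$, and let $Q_\alpha=\mathbb E[W_\alpha(Z)]$. This positive constant depends only on the sequence of block sizes.

\begin{theorem}\label{thm:asymptotic}
Fix $m\geq 2$ and a nonempty word $u\in[m]^*$. As $n\to\infty$, we have
\[
c_{n,m}(u)\sim Q_\alpha\left(\frac mn\right)^{\kappa/2}m^n.
\]
Moreover, let $w$ be a uniformly random word of length $n$ in $C(u)\cap[m]^*$, and let $\lambda=\sh(P(w))$. Then the vector
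\[
\left(\frac{\lambda_i-n/m}{\sqrt{n/m}}\right)_{i\in[m]}
\]
converges in distribution to the law with density $W_\alpha/Q_\alpha$ with respect to the law of $Z$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reflection}, we may assume $u$ is dominant. Let $D=\binom m2$ and $e=D-\kappa$. If $\lambda$ is $u$-separated, then Theorem~\ref{thm:main} and the Weyl dimension formula give
\begin{equation}\label{eq:exact}
|\CC_\lambda(u)|=\prod_{\substack{i<j\\ \alpha_i=\alpha_j}}\frac{(\lambda_i-\beta_i)-(\lambda_j-\beta_j)+j-i}{j-i}.
\end{equation}
Now let $\lambda$ be arbitrary, and let $T\in\CC_\lambda(u)$. Each entry of the pattern of $T$ lies between $\lambda_m$ and $\lambda_1$, so each row gap is at most $\lambda_1-\lambda_m$. By Lemma~\ref{lem:bounded}, we have $r_{ij}(T)\leq d^2\ell$ whenever $\alpha_i>\alpha_j$. Hence,
\begin{equation}\label{eq:bound}
|\CC_\lambda(u)|\leq(d^2\ell+1)^\kappa(\lambda_1-\lambda_m+1)^e.
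\end{equation}

Let $N=n+D$ and $\tau=\sqrt{n/m}$. Setting $L_i=\lambda_i+m-i$ identifies the partitions of $n$ having at most $m$ parts with the strictly decreasing vectors $L$ of nonnegative integers having sum $N$. The Frobenius formula reads $f^\lambda=n!\,\Delta(L)/(L_1!\cdots L_m!)$.

Now let $L$ be the content of a uniformly random word of length $N$ in $[m]^*$. For a bounded continuous function $\psi\colon\mathbb R^m\to\mathbb R$, we obtain
\begin{equation}\label{eq:expectation}
\sum_{\lambda\vdash n}f^\lambda\,|\CC_\lambda(u)|\,\psi\!\left(\frac{\lambda-n/m}{\tau}\right)=\frac{n!\,m^N}{N!}\,\tau^{D+e}\,\mathbb E[G_n(Y_n)].
\end{equation}
Here, scalars are subtracted from every coordinate, $Y_n=(L-N/m)/\tau$, and
\[
G_n(Y_n)=\tau^{-D-e}\,\Delta(L)\,|\CC_\lambda(u)|\,\psi\!\left(\frac{\lambda-n/m}{\tau}\right)
\]
if $L$ is strictly decreasing and corresponds to $\lambda$. Otherwise, $G_n(Y_n)=0$.

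By the central limit theorem, $Y_n$ converges in distribution to $Z$. If $y_n$ is a possible value of $Y_n$ and $y_n\to y$, where $y$ has distinct coordinates, then \eqref{eq:exact} shows that $G_n(y_n)\to W_\alpha(y)\psi(y)$. The coordinates of $Z$ are almost surely distinct, so $G_n(Y_n)$ converges in distribution to $W_\alpha(Z)\psi(Z)$.

By \eqref{eq:bound}, we have $|G_n(Y_n)|=O((1+\|Y_n\|)^{D+e})$ uniformly in $n$. Each moment of $Y_n$ is bounded in $n$, so the variables $G_n(Y_n)$ are uniformly integrable. Therefore,
\[
\mathbb E[G_n(Y_n)]\to\mathbb E[W_\alpha(Z)\psi(Z)].
\]
Finally, $n!\,m^N/N!\sim m^n\tau^{-2D}$, so the factor in front of the expectation in \eqref{eq:expectation} is asymptotic to $m^n\tau^{-\kappa}$. Taking $\psi=1$ proves the first assertion. Dividing \eqref{eq:expectation} by $c_{n,m}(u)$ then proves the second.
\end{proof}

In the two extreme cases, the constant $Q_\alpha$ can be read from Mehta's integral \cite[Chapter~17]{Mehta}, which states that $\mathbb E|\Delta(Z)|^{2t}=\prod_{j=1}^m\Gamma(1+jt)/\Gamma(1+t)$ for $t>0$.

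\begin{corollary}\label{cor:extreme}
If $\alpha_1=\cdots=\alpha_m$, then $c_{n,m}(u)\sim m^n$, and the limit law in Theorem~\ref{thm:asymptotic} is that of the spectrum of a traceless GUE matrix. If $\alpha_1,\ldots,\alpha_m$ are distinct, then
\[
c_{n,m}(u)\sim\left(\prod_{j=1}^m\frac{\Gamma(j/2)}{\sqrt\pi}\right)\left(\frac mn\right)^{m(m-1)/4}m^n,
\]
and the limit law is that of the spectrum of a traceless GOE matrix.
\end{corollary}

In particular, almost every long word in $[m]^*$ commutes with $u$ if and only if all $m$ letters occur equally often in $u$. The GUE law is the one that Tracy and Widom \cite{TW} and Johansson \cite{Johansson} found for unconstrained random words. The second formula coincides with Regev's asymptotic formula \cite{Regev} for the number of standard Young tableaux with at most $m$ rows, as one would expect from Corollary~\ref{cor:unique}.

\subsection{Biased Letters}
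Because Theorem~\ref{thm:main} keeps track of content, it also applies to random words whose letters are not equally likely.

\begin{theorem}\label{thm:biased}
Let $p=(p_1,\ldots,p_m)$ be a probability vector with distinct positive entries. Let $w$ be a word of length $n$ whose letters are chosen independently according to $p$. If $p_i>p_j$ whenever $\alpha_i>\alpha_j$, then
\[
\lim_{n\to\infty}\mathbb P(w\in C(u))=\prod_{k=1}^m(p_k^+)^{-\beta_k}\prod_{\alpha_i>\alpha_j}\left(1-\frac{p_j}{p_i}\right).
\]
Otherwise, the limit is $0$.
\end{theorem}

\begin{proof}
Given that $\sh(P(w))=\lambda$, the probability that $w\in C(u)$ is $F_{u,\lambda}(p)/s_\lambda(p)$. Kerov and Vershik \cite{KV} proved that $\sh(P(w))/n\to p^+$ in probability. It therefore suffices to find the limit of this ratio as all of the differences $\lambda_i-\lambda_{i+1}$ tend to infinity.

List the letters in decreasing order of their multiplicities in $u$, breaking ties in decreasing order of their probabilities. Let $q$ be the resulting rearrangement of $p$. In the bialternant formula for each of the relevant Schur polynomials, one term of the numerator dominates. Together with Theorem~\ref{thm:main}, this gives
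\[
s_\lambda(p)\sim\frac{(p^+)^\lambda}{\prod_{i<j}(1-p_j^+/p_i^+)}\quad\text{and}\quad F_{u,\lambda}(p)\sim\frac{q^{\lambda-\beta}}{\prod_{i<j,\ \alpha_i^+=\alpha_j^+}(1-q_j/q_i)}.
\]
The hypothesis on $p$ says exactly that $q=p^+$. In this case, the ratio tends to the stated product. If $q\neq p^+$, then $q^\lambda/(p^+)^\lambda\to 0$.
\end{proof}

\subsection{Large Alphabets}
We end by fixing $n$ and letting $m$ grow. Sagan and Wilson \cite{SW} proved the following statement when $u$ is a power of a letter, the word $12$, or a decreasing permutation. Lemma~\ref{lem:reflection} allows us to deduce the general case from \cite[Theorem~4.3]{Defant}. That theorem states that if $P(v)$ has $k$ rows and $w\in C(v)$, then no entry in the first $k$ rows of $P(w)$ exceeds the largest letter of $v$.

\begin{theorem}\label{thm:polynomial}
Fix a nonempty word $u$ with $d$ distinct letters, and fix $n>d$. For $m$ at least the largest letter of $u$, the number $c_{n,m}(u)$ is a polynomial in $m$ of degree $n-d$ with leading coefficient $1/(n-d)!$.
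\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reflection}, we may assume the letters of $u$ are $1,\ldots,d$. Membership in $C(u)$ is not affected by an order-preserving relabeling of the letters greater than $d$. Hence,
\[
c_{n,m}(u)=\sum_{k\geq 0}a_k\binom{m-d}{k},
\]
where $a_k$ counts the words $w\in C(u)$ of length $n$ whose set of letters greater than $d$ is $\{d+1,\ldots,d+k\}$.

Consider such a word $w$ with $k\geq 1$. The word $u^d$ contains $d\cdots 21$ as a subword, so $P(u^d)$ has $d$ rows. Since $w\in C(u^d)$, all entries in the first $d$ rows of $P(w)$ are at most $d$. Thus, $P(w)$ has more than $d$ rows, and $k\leq n-d$. If $k=n-d$, then $P(w)$ is a single column, so $w=n\cdots 21$. This word commutes with every word in $[n]^*$ \cite{SW}. Therefore, $a_{n-d}=1$, and $a_k=0$ for all $k>n-d$.
\end{proof}

\end{document}
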